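# Computing the Simulation Preorder in Optimal Space at Almost No Cost in Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a Kripke structure with $n$ states, size $m$ and $p$ simulation equivalence classes. Its simulation preorder is normally represented in $O(p^2+n\log p)$ bits. The best published time bound for working within this space is $O(p^2m)$. The algorithms that run in $O(pm)$ time need at least $\log p$ bits for each pair of classes. We close almost all of this gap with a randomized algorithm whose output is always correct. For every fixed $h$, it uses $O(p^2+n\log p)$ bits and $O(pm\log^{(h)}p)$ expected time, where $\log^{(h)}$ is the $h$-fold iterated logarithm. With another setting of its parameter, it takes $O(pm)$ expected time and $O(p^2\log\log^*p+n\log p)$ bits. It does not improve the time bound $O(pm)$ itself.

## 1 Introduction

Quotienting a transition system by simulation equivalence preserves the universal fragments of the branching-time logics, and it can shrink the system much more than quotienting by bisimilarity. Its drawback is the cost of computing the simulation preorder, in memory as much as in time. Most work on the problem has therefore sought an algorithm that is best in both respects.

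**State of the Art.** Let $\mathcal K=(\Sigma,\to,\ell)$ be a finite Kripke structure. We write $n=|\Sigma|$ and $m=|\Sigma|+|{\to}|$, and $p$ denotes the number of simulation equivalence classes.

The algorithms of Henzinger, Henzinger and Kopke [9] and of Bloom and Paige [1] take $O(nm)$ time and at least $n^2$ bits. Bustan and Grumberg [2] reduced the space to $O(p^2+n\log p)$ bits. This is the size of the output, which consists of a class index for each state and a partial order on the classes. For this reason the bound is regarded as optimal [11]. Gentilini, Piazza and Policriti [7], with a correction by van Glabbeek and Ploeger [8], attain it in $O(p^2m)$ time.

Ranzato and Tapparo [12] lowered the time to $O(pm)$ by keeping a counter for each class and each state. Ranzato [11] and Cécé [4] then reduced this to a counter for each pair of classes. Cairo and Rizzi [3] showed that the problem is at least as hard as Boolean matrix multiplication, and that fast matrix multiplication solves the acyclic case.

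| Algorithm | Time | Space in bits |
|---|---|---|
| Gentilini et al. [7, 8] | $O(p^2m)$ | $O(p^2+n\log p)$ |
| Ranzato and Tapparo [12] | $O(pm)$ | $O(pn\log n)$ |
| Ranzato [11] | $O(pm\log n)$ | $O(p^2\log p+n\log n)$ |
| Cécé [4] | $O(pm)$ | $O(p^2\log p+n\log n)$ |
| This paper, any fixed $h$ | $O(pm\log^{(h)}p)$ expected | $O(p^2+n\log p)$ |
| This paper | $O(pm)$ expected | $O(p^2\log\log^*p+n\log p)$ |

**Main Contributions.** We present an algorithm, called LS, that achieves the last two rows. In optimal space it is faster than the previous bound by a factor of almost $p$. In $O(pm)$ time it replaces the $\log p$ bits per pair of classes by $\log\log^*p$ bits. Theorem 5.1 also shows that both bounds, $O(pm)$ and $O(p^2+n\log p)$, hold together as soon as the quotient is smaller than the input by any fixed iterated logarithm.

The counters of the earlier algorithms serve only to detect that a shrinking set of successors has become empty. We detect this event exactly without counting. The successors of a state are put in random order, and the ranks are divided into a few grades whose sizes grow like a tower. For each pair of blocks we store only the best grade that is still alive. Most deletions are then dismissed by one comparison, and the others cause searches of small expected total cost.

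This device needs lists that never change while the partition is refined. We therefore organize the refinement around the transitions of one fixed representative per block. The rest of the structure is read only by $O(p)$ sequential sweeps.

Several ingredients come from earlier work:

- Partition-relation pairs and the two kinds of abstract transition appear in [7, 9, 12].
- Stability through maximal transitions, tested on representatives, follows Cécé [4]. It is related to the little brothers of [2].
- Watching a witness in place of counting is the idea behind watched literals [10].
- Keeping a coarse version of a minimum random rank is the idea behind probabilistic counting [5].
- The set representation of Section 5.1 is the one of [6].

To our knowledge, the graded monitors of Section 4.3, their analysis and the resulting bounds are new.

The result falls short of a better time bound for the problem. It also uses randomization, and a factor $\log\log^*p$ still separates it from having both bounds at once on every input.

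## 2 Background

### 2.1 Preliminaries

**Notations.** We let $\log x=\max\{1,\log_2x\}$. Its $h$-fold iterate is $\log^{(h)}$, and $\log^*x$ is the least $h\ge1$ with $\log^{(h)}x=1$. If $P$ is a partition of $\Sigma$, then $P(s)$ is the block containing $s$.

**Kripke Structures.** The relation $\to$ need not be total. For $X\subseteq\Sigma$, the set $\mathrm{pre}(X)$ consists of the states with a successor in $X$. The number of successors of $s$ is $\deg(s)$, and $P_\ell$ is the partition of $\Sigma$ by labels. For $B,C\subseteq\Sigma$ we write

$$B\to_\exists C \iff B\cap\mathrm{pre}(C)\neq\varnothing,\qquad B\to_\forall C\iff B\subseteq \mathrm{pre}(C).$$

**Model of Computation.** We use a word RAM with words of $\Theta(\log n)$ bits and a source of random words. The input is read-only. For each state it provides the array of its successors and the index, between $1$ and $|P_\ell|$, of its block in $P_\ell$. Space is the number of writable bits used, including the output.

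### 2.2 Simulation Preorder and Equivalence

A relation $R\subseteq\Sigma\times\Sigma$ is a *simulation* if every $(s,t)\in R$ satisfies two conditions:

- $\ell(s)=\ell(t)$;
- for each $s\to s'$ there is some $t\to t'$ with $(s',t')\in R$.

The largest simulation $R_{\rm sim}$ is a preorder. The classes of $R_{\rm sim}\cap R_{\rm sim}^{-1}$ form the partition $P_{\rm sim}$, so $p=|P_{\rm sim}|$. The task is to compute $P_{\rm sim}$ and the partial order that $R_{\rm sim}$ induces on it.

We also use the parameter

$$\mu=\sum_{B\in P_{\rm sim}}\Big(1+\min_{s\in B}\deg(s)\Big)\le m .$$

It measures the part of $\mathcal K$ that remains when one cheapest state per class keeps its transitions.

## 3 Partition-Relation Pairs

A *partition-relation pair* $\langle P,\le\rangle$ consists of a partition $P$ of $\Sigma$ and a partial order $\le$ on $P$. It is *sound* if, for all states $s,t$:

- **(S1)** $P(s)\le P(t)$ implies $\ell(s)=\ell(t)$;
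- **(S2)** $(s,t)\in R_{\rm sim}$ implies $P(s)\le P(t)$.

By (S2) and antisymmetry, each block of a sound pair is a union of classes of $P_{\rm sim}$. In particular $|P|\le p$.

For $C\in P$ let ${\uparrow}C=\bigcup\{D\in P\mid C\le D\}$. Each block $B$ has a *representative* $r(B)\in B$, chosen with minimum degree in $B$. We say that $B$ *covers* $C$ if $r(B)$ has a successor in some block $D>C$.

A pair of blocks $(B,C)$ is *unstable* if $B\to_\exists C$ holds, $B\to_\forall C$ fails, and $B$ does not cover $C$. We call $\langle P,\le\rangle$ *stable* if it has no unstable pair.

**Lemma 3.1.** *Let $\langle P,\le\rangle$ be stable and let $B,C\in P$.*

*(i) If $B$ meets $\mathrm{pre}({\uparrow}C)$, then $B\subseteq\mathrm{pre}({\uparrow}C)$.*

*(ii) $B$ meets $\mathrm{pre}({\uparrow}C)$ if and only if $B\to_\exists C$ or $B$ covers $C$.*

*Proof.* Suppose that $B$ meets $\mathrm{pre}({\uparrow}C)$. Choose $D$ maximal among the blocks $D\ge C$ with $B\to_\exists D$. By maximality $B$ does not cover $D$, so stability gives $B\to_\forall D$. This proves (i).

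If $D=C$, then $B\to_\exists C$. If $D>C$, then $r(B)$ has a successor in $D$, so $B$ covers $C$. This proves one direction of (ii), and the other is immediate. ∎

An unstable pair $(B,C)$ is treated by the following operation.

**Split$(B,C)$.**

1. Choose $D$ maximal among the blocks $D\ge C$ with $B\to_\exists D$.
2. Replace $B$ by $B_1=B\cap\mathrm{pre}(D)$ and $B_0=B\smallsetminus\mathrm{pre}(D)$.
3. Set $B_0<B_1$. Both parts are related to every other block as $B$ was.
4. The part containing $r(B)$ keeps this representative, and the other part chooses one.

**Lemma 3.2.** *If $\langle P,\le\rangle$ is sound and $(B,C)$ is unstable, then $B_0$ and $B_1$ are nonempty, and Split$(B,C)$ produces a sound pair.*

*Proof.* We have $B_1\ne\varnothing$ because $B\to_\exists D$. Suppose that $B_0=\varnothing$, that is, $B\to_\forall D$. If $D=C$ this gives $B\to_\forall C$, and if $D>C$ it implies that $B$ covers $C$. Both contradict instability.

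Replacing an element of a partial order by a two-element chain gives a partial order. The induced relation on states loses exactly the pairs of $B_1\times B_0$, so (S1) is preserved.

For (S2), let $s\in B_1$, $t\in B$ and $(s,t)\in R_{\rm sim}$. Take $s\to s'$ with $s'\in D$, and $t\to t'$ with $(s',t')\in R_{\rm sim}$. In the old pair we have $D\le P(t')$ and $B\to_\exists P(t')$. Maximality of $D$ gives $t'\in D$, so $t\in B_1$. ∎

For a stable pair, define

$$B\le' D\iff B\le D\ \text{ and }\ D\subseteq\mathrm{pre}({\uparrow}C)\text{ for every }C\in P\text{ with }B\to_\exists C .$$

**Lemma 3.3.** *Let $\langle P,\le\rangle$ be sound and stable. Then $\langle P,\le'\rangle$ is a sound pair. If $\le'$ equals $\le$, then $P=P_{\rm sim}$ and $\le$ is the order induced by $R_{\rm sim}$.*

*Proof.* Reflexivity of $\le'$ follows from Lemma 3.1(i). Antisymmetry and (S1) are inherited from $\le$.

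For transitivity, let $B\le'D\le'E$ and $B\to_\exists C$. Since $D\subseteq\mathrm{pre}({\uparrow}C)$, we have $D\to_\exists C'$ for some $C'\ge C$. Hence $E\subseteq\mathrm{pre}({\uparrow}C')\subseteq\mathrm{pre}({\uparrow}C)$.

For (S2), let $(s,t)\in R_{\rm sim}$ and $P(s)\to_\exists C$. By Lemma 3.1(i), $s$ has a successor $s'\in{\uparrow}C$. Then $t$ has a successor $t'$ with $(s',t')\in R_{\rm sim}$, and therefore $t'\in{\uparrow}C$. By Lemma 3.1(i) again, $P(t)\subseteq\mathrm{p re}({\uparrow}C)$. Thus $P(s)\le'P(t)$.

Finally, suppose that $\le'$ equals $\le$. If $P(s)\le P(t)$ and $s\to s'$, then $t\in\mathrm{pre}({\uparrow}P(s'))$. With (S1), this says that $\{(s,t)\mid P(s)\le P(t)\}$ is a simulation. By (S2) it equals $R_{\rm sim}$, and antisymmetry gives $P=P_{\rm sim}$. ∎

## 4 A New Simulation Algorithm

### 4.1 The Basic Algorithm

The procedure BasicLS starts from the sound pair $\langle P_\ell,=\rangle$. It splits unstable pairs until none is left and then replaces $\le$ by $\le'$. It repeats these two steps until the replacement changes nothing.

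**Theorem 4.1.** *BasicLS performs fewer than $p$ splits and terminates with $P_{\rm sim}$ and the order induced by $R_{\rm sim}$.*

*Proof.* The current pair is always sound, by Lemmas 3.2 and 3.3. Each split increases $|P|$, which never exceeds $p$. Every replacement except the last one strictly shrinks the induced relation on states, so the procedure terminates. Its output is correct by Lemma 3.3. ∎

### 4.2 Refining the Algorithm

We next avoid computing $\le'$ from scratch. A set $\mathit{Done}\subseteq P\times P$ records the pairs whose consequences have already been drawn. When a block is split, each pair in $\mathit{Done}$ that mentions it is replaced by all the corresponding pairs of parts.

A pair $(D,C)$ is *pending* if it is not in $\mathit{Done}$, $D\to_\exists C$ fails, and $D$ does not cover $C$. The procedure RefinedLS is as follows.

```
 1  <P,≤> := <P_ℓ,=>;  Done := ∅
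 2  while some pair is unstable or pending do
 3      if some pair (B,C) is unstable then Split(B,C)
 4      else
 5          Del := ∅
 6          forall pending pairs (D,C) do
 7              forall B with B →∃ C do: if B ≤ D then add (B,D) to Del
 8              add (D,C) to Done
 9          forall (B,D) in Del do
10              delete (B,D) from ≤
11              forall E with E →∃ D do Notify(E,B,D)
```

The call Notify$(E,B,D)$ updates the stored answer to the question whether $E$ covers $B$. These are the only answers that line 10 can change.

**Lemma 4.2.** *RefinedLS terminates with the same output as BasicLS, and its pair is sound whenever it reaches line 2.*

*Proof.* We show that the following invariant also holds at line 2.

> (Inv) If $(D,C)\in\mathit{Done}$, then $D\cap\mathrm{pre}({\uparrow}C)=\varnothing$, and no block $B$ satisfies both $B\to_\exists C$ and $B\le D$.

It holds initially. A split preserves it, for three reasons:

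- a part $C'$ of $C$ satisfies ${\uparrow}C'\subseteq{\uparrow}C$;
- a relation $\to_\exists$ between parts implies the same relation between their parents;
- a relation $\le$ between parts implies the same relation between their parents.

Now consider the else branch, where the pair is stable. By Lemma 3.1(ii) and (Inv), the pairs $(D,C)$ with $D\cap\mathrm{pre}({\uparrow}C)=\varnothing$ are exactly the pending pairs and the pairs in $\mathit{Done}$.

By Lemma 3.1(i), a pair $B\le D$ is missing from $\le'$ exactly when $B\to_\exists C$ for such a pair $(D,C)$. By (Inv), the pairs in $\mathit{Done}$ contribute nothing. So $\mathit{Del}$ is the difference between $\le$ and $\le'$, and lines 9–11 replace $\le$ by $\le'$. This replacement establishes (Inv) for the new members of $\mathit{Done}$ and preserves it for the old ones.

Every iteration splits a block or enlarges $\mathit{Done}$, so the loop terminates. On exit the pair is stable and nothing is pending. The argument above then shows that $\le'$ equals $\le$, and Lemma 3.3 applies. ∎

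### 4.3 The Final Algorithm

It remains to maintain the covering relation. For a representative $r$ and a block $C$, call a successor of $r$ *live for $C$* if it lies in a block $D>C$. A *monitor* for $(r,C)$ reports whether any successor of $r$ is live for $C$.

A representative never loses its role. Splitting a block other than $C$ does not change which successors are live for $C$. A monitor is therefore created once, when both $r$ and $C$ exist, and it is discarded when $C$ is split. In between, it watches a shrinking subset of one fixed array.

The algorithm LS is RefinedLS with the monitors described below. It has a parameter $h\ge1$. Since $p$ is unknown, it is run with *capacities* $c=2,4,8,\dots$, and a run is abandoned when $|P|$ would exceed $c$. Every capacity used satisfies $c\le2p$.

**Small capacities.** If $c^3\le n$, a monitor stores the index of the first live successor in the input array. When notified, it moves this index forward to the next live successor, if necessary. The monitor takes $O(\log n)$ bits. Its total cost is $O(1+\deg(r))$, plus $O(1)$ per notification.

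**Large capacities.** Now let $c^3>n$. Define

$$L_0=2c^3,\qquad L_{i+1}=\lceil\log_2L_i\rceil .$$

This sequence decreases strictly until it reaches the value $2$, say at index $h^*$. We replace $h$ by $\min\{h,h^*\}$, so that $L_h\ge2$ and $L_{h-1}\ge3$.

Since $L_i>2^{L_{i+1}-1}$, induction gives $L_{h-k}>2^k$ for $1\le k\le h$. Hence

$$\sum_{i=1}^{h-1}\frac1{L_i}<1. \tag{1}$$

Also $L_1\le7\log p$, and $L_i\le7y$ with $y\ge1$ implies $L_{i+1}\le7\log y$. Therefore

$$L_h=O(\log^{(h)}p),\qquad h^*=O(\log^*p). \tag{2}$$

The first estimate also holds for the original value of $h$ when it exceeds $h^*$, because $L_{h^*}=2$.

A state without successors needs no monitor. Otherwise, pad its successor array to the next power of two $N$, using positions that are never live. For each power of two $N\le2n$, choose once a uniformly random permutation. It assigns a *rank* in $\{1,\dots,N\}$ to each position. Put

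$$t_0=1,\qquad t_j=L_{h-j}^2\ \ (1\le j\le h),\qquad b_j=\lfloor N/t_j\rfloor .$$

Thus $N=b_0\ge b_1\ge\dots\ge b_h=0$. A rank in the interval $(b_{j+1},b_j]$, and the position that has this rank, have *grade* $j$. Higher grades correspond to smaller ranks.

For each pair of blocks we store two values in $\{-1,0,\dots,h-1\}$, with $-1$ meaning that there is no such successor:

- $g(E,C)$ is the highest grade of a successor of $r(E)$ that is live for $C$;
- $\mathit{top}(E,D)$ is the highest grade of a successor of $r(E)$ that lies in $D$.

So $E$ covers $C$ exactly when $g(E,C)\ge0$. A new monitor computes $g$ by examining the whole array. Notifications are handled as follows.

```
Notify(E,B,D):
    j := g(E,B)
    if j ≥ 0 and top(E,D) = j then
        examine the ranks b_{j+1}+1, b_{j+1}+2, ..., N in this order,
            stopping at the first one whose position is live for B
        g(E,B) := the grade of that rank, or -1 if there is none
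```

We call the execution of the inner block a *search*.

**Lemma 4.3.** *Notify keeps $g$ correct. Consequently, the sequence of splits, deletions and notifications does not depend on the random permutations.*

*Proof.* The successors of $r(E)$ that stop being live for $B$ are exactly those in $D$. All of them were live before the deletion, so $\mathit{top}(E,D)\le j$.

If the inequality is strict, a live position of grade $j$ survives. If $j=-1$, nothing was live. In the remaining case, the ranks up to $b_{j+1}$ have grade above $j$ and are not live. The search therefore finds the live position of least rank, which has the highest grade.

The rest of the algorithm reads only whether $g\ge0$. This is the exact covering relation, so it is independent of the permutations. ∎

The next lemma is the reason that so few grades suffice.

**Lemma 4.4.** *The searches of one monitor, on an array of padded length $N$, examine at most $6N(L_h+1)$ ranks in expectation.*

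*Proof.* By Lemma 4.3, the monitor sees a fixed decreasing sequence $X_0\supseteq X_1\supseteq\cdots$ of sets of live positions. List all $N$ positions so that every $X_i$ is a prefix of the list.

Fix a grade $j$ that has $w=b_j-b_{j+1}\ge1$ ranks. We count the examinations of ranks of this grade.

Let $G$ be the number of positions in the list that precede the first position of grade above $j$. If there is no such position, let $G=N$. The positions of grade above $j$ form a uniformly random subset of size $b_{j+1}$. Hence

$$\mathbb E[G+1]=\frac{N+1}{b_{j+1}+1}\le2t_{j+1}. \tag{3}$$

Condition on the grade of every position. This fixes $G$. It also fixes which notifications cause searches, and which of those searches examine grade $j$. The order of the positions inside grade $j$ remains uniformly random.

Let $a_1,a_2,\dots$ be the numbers of live positions of grade $j$ during the successive searches that examine this grade. At the first of these searches, no position of higher grade is live. The live set is then a prefix of length at most $G$, so $a_1\le G$.

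Every later search that examines grade $j$ must start in grade $j$. It is therefore caused by the loss of a live position of that grade. Thus $a_1>a_2>\cdots\ge0$.

If $a$ of the $w$ positions are live, a search examines at most $(w+1)/(a+1)$ ranks of grade $j$ in expectation. This includes the case $a=0$. The conditional expectation of the total is therefore at most

$$(w+1)\sum_{a=0}^{G}\frac1{a+1}\le\frac{2N}{t_j}\big(1+\ln(G+1)\big).$$

Now remove the conditioning. We use Jensen's inequality, (3), the identity $t_{j+1}=L_{h-j-1}^2$ and the bound $L_{h-j}\ge2$. The expected number of examinations in grade $j$ is at most

$$\frac{2N}{t_j}\big(1+\ln(2t_{j+1})\big)\le\frac{6N\,L_{h-j}}{t_j}.$$

This equals $6NL_h$ for $j=0$, and $6N/L_{h-j}$ for $j\ge1$. Summing over $j$ and using (1) proves the lemma. ∎

## 5 Complexity

### 5.1 Data Structures

Fix a run with capacity $c$. Blocks are numbered from $1$ to $c$. In a split, the part that contains the old representative keeps the old number.

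**(i) Partition.** An array stores the block number of each state in $O(n\log c)$ bits. Another array stores the representatives. We keep no lists of the members of a block.

**(ii) Matrices.** The relations $\le$, $\to_\exists$, $\to_\forall$ and $\mathit{Done}$ are $c\times c$ bit matrices. Testing whether a successor is live takes constant time, by one access to (i) and one to $\le$.

**(iii) Sets.** We maintain the sets of unstable pairs and of pending pairs, the set $\mathit{Del}$, and the set $\{E\mid E\to_\exists D\}$ for each block $D$.

A subset of a universe of size $u$ is stored as a bit array cut into words, with the nonzero words linked in a doubly linked list. This takes $O(u+\log n)$ bits. Insertion, deletion and enumeration take constant time per element. A set bit inside a word can be found with a shared table of $o(n)$ bits.

**(iv) Monitors.** For small capacities, the monitors take $O(c^2\log n)=O(n)$ bits in total.

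For large capacities, the tables $g$ and $\mathit{top}$ take $O(c^2\log(h+1))$ bits. For each power of two $N\le2n$ we also store the position of each rank and the grade of each position. These arrays have $O(n)$ entries altogether and are built in $O(n)$ expected time. They take $O(n\log n)=O(n\log c)$ bits, because $c^3>n$.

**(v) Sweeps.** For a given block $B$, one sweep over the input computes its row and column in $\to_\exists$ and $\to_\forall$.

For the row, we count for each block $C$ the states of $B$ that have a successor in $C$. A marker per block prevents a state from being counted twice. For the column, we test whether each state has a successor in $B$, and update two flags of the block of that state.

A sweep takes $O(m+c)$ time and $O(c\log n)$ bits.

### 5.2 Space and Time Complexity

**Theorem 5.1.** *For every $h\ge1$, the algorithm LS computes $P_{\rm sim}$ and the order induced by $R_{\rm sim}$. In every execution it uses*

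$$O\big(p^2\log(h+1)+n\log p\big)$$

*bits, and its expected running time is*

$$O\big(pm+p\mu\log^{(h)}p\big)\subseteq O\big(pm\log^{(h)}p\big).$$

*The constants do not depend on $h$. With $h=h^*$ in each run, LS takes $O(pm)$ expected time and $O(p^2\log\log^*p+n\log p)$ bits.*

*Proof.* Correctness follows from Lemmas 4.2 and 4.3.

For space, add up the items of Section 5.1. We use $c\le2p$ and $c\log n\le c^2+\log^2n=O(c^2+n)$. Memory is reused between runs.

For time, fix a run with capacity $c$, whether completed or abandoned. Let $Q$ be its last partition, so $|Q|\le c$. Fewer than $2c$ blocks ever exist in the run, and any two of them are nested or disjoint.

The representatives lie in distinct classes of $P_{\rm sim}$. Each has minimum degree in a block that contains its class. Therefore

$$\sum_r(1+\deg(r))\le\mu. \tag{4}$$

We bound the cost of the run in five parts.

**(A) Initialization and splits cost $O(cm)$, apart from creating monitors.**

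Initialization needs one sweep per initial block. For a split, the block $D$ is found in $O(c)$ time. Start with $D=C$, scan all blocks $E$, and replace $D$ by $E$ whenever $E>D$ and $B\to_\exists E$. By transitivity, the final $D$ is maximal.

One pass over the input, with a temporary array of $n$ bits, determines $B_0$, $B_1$ and the new representative. Two sweeps recompute the affected rows and columns of $\to_\exists$ and $\to_\forall$. One pass over the successors of the representatives recomputes the affected entries of $\mathit{top}$.

Only $O(c)$ entries of the matrices, and $O(c)$ memberships in the sets of item (iii), involve $B_0$ or $B_1$. A split therefore costs $O(m+c)=O(m)$, and there are fewer than $c$ splits.

**(B) Creating monitors costs $O(c\mu)$.**

A monitor for $(r,C)$ is created at most once, in time $O(1+\deg(r))$. Sum over fewer than $2c$ blocks $C$, and apply (4).

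**(C) Lines 6–8 cost $O(cm)$.**

Processing $(D,C)$ takes time proportional to one plus the number of transitions entering $C$. Charge this to some block $F\in Q$ with $F\subseteq D$.

Suppose that $(D,C)$ is charged to $F$, and that $(D',C')$ is charged to $F$ later. Then $D'\subseteq D$. If $C'$ met $C$, we would have $C'\subseteq C$. The pair $(D',C')$ would then have inherited membership in $\mathit{Done}$, and it could not be pending.

So the second components of the pairs charged to $F$ are pairwise disjoint. Their total cost is $O(m)$, and there are at most $c$ blocks $F$.

**(D) Lines 9–11 cost $O(cm)$, apart from searches and index advances.**

Deleting $(B,D)$ takes time proportional to one plus the number of transitions entering $D$. This includes updating the sets of unstable and pending pairs when a monitor becomes empty. Charge the cost to some $F\in Q$ with $F\subseteq B$.

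The induced relation on states only shrinks. After the deletion, no part of $B$ is ever below a part of $D$. As in (C), the blocks $D$ charged to $F$ are therefore pairwise disjoint, and their total cost is $O(m)$.

**(E) Searches and index advances cost $O(c\mu\log^{(h)}p)$ in expectation.**

For a large capacity, Lemma 4.4 and (2) bound the expected cost of the monitor for $(r,C)$ by $O((1+\deg(r))\log^{(h)}p)$. For a small capacity, the cost is $O(1+\deg(r))$. Sum as in (B). The monitors share their permutations, but only linearity of expectation is used.

Each iteration of the main loop performs a split or processes a pending pair. Its constant overhead is thus covered by (A) and (C).

The run therefore takes expected time $O(cm+c\mu\log^{(h)}p)$. The capacities form a geometric sequence bounded by $2p$, which gives the stated time bound. For the last claim, use $L_{h^*}=2$ and $h^*=O(\log^*p)$. ∎

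**Corollary 5.2.** *Fix $h$. On structures with $\mu=O(m/\log^{(h)}p)$, the simulation preorder can be computed in $O(pm)$ expected time and $O(p^2+n\log p)$ bits.*

## 6 Conclusion

The time bound $O(pm)$ does not require a counter for each pair of classes. A constant number of bits per pair brings the expected time within any fixed iterated logarithm of that bound, and $O(\log\log^*p)$ bits per pair attain it. Up to these factors, the fastest and the most frugal of the algorithms compared in Section 1 are matched by a single one. The algorithm has not been implemented, so we make no claim about its practical performance.

Three questions are not answered here:

- Can the remaining factor $\log\log^*p$ be removed?
- Can the monitors be made deterministic? Lemma 4.4 relies on the order of deletions being independent of the ranks.
- Can the time bound $O(pm)$ be improved within the same space?
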